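\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title{Sums of a prime and a square in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hardy and Littlewood conjectured that every large integer which is not a square is the sum of a prime and a square. We prove the analogue for polynomials over every finite field of characteristic two, in every degree. A non-square polynomial of degree $n$ is the sum of an irreducible polynomial of degree $n$ and a square, apart from exactly four classes modulo squares over $\F_2$, of degrees $6$ and $8$. Thus all the coefficients of odd index of an irreducible polynomial can be prescribed. As an application, every extension of finite fields of characteristic two has a polynomial basis with exactly one element of nonzero trace. The proofs rest on exact formulas for power sums over the prime powers with a given derivative.
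\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
In 1923, Hardy and Littlewood \cite{HL} conjectured that every sufficiently large integer $N$ which is not a square can be written as
\begin{align}\label{HL-eq}
N=P+s^2
\end{align}
with $P$ prime. Together with an asymptotic formula for the number of representations, this is their Conjecture H. Davenport and Heilbronn \cite{DH} proved that almost all $N$ have such a representation. The difficulty for an individual $N$ is the one met in Landau's problem on primes of the form $s^2+1$: there are only about $\sqrt N$ candidates for $P$.

The same questions can be asked in $\F_q[t]$. Entin \cite{Entin} proved the Bateman--Horn conjecture for separable polynomials when the degrees are fixed and $q\to\infty$. Sawin and Shusterman \cite{SS} solved Landau's problem over a fixed field $\F_q$, provided that $q$ is odd and large in terms of the characteristic. In characteristic two the polynomial $s^2+N$ is inseparable in $s$, and neither result applies. Inseparable polynomials can also behave unexpectedly. Swan \cite{Swan} showed that $s^8+t^3$ is reducible for every $s\in\F_2[t]$, and Conrad, Conrad and Gross \cite{CCG} traced such examples to a global obstruction coming from the M\"obius function.

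When $q$ is even, the squares in $\F_q[t]$ are exactly the polynomials in $t^2$. So \eqref{HL-eq} asks for an irreducible polynomial whose coefficients of odd index are those of $N$, and it becomes a problem on prescribed coefficients. The conjecture of Hansen and Mullen \cite{HM}, that one coefficient can be prescribed, was proved by Wan \cite{Wan} and by Ham and Mullen \cite{HamM}. Pollack \cite{Pollack} prescribed $(1-\varepsilon)\sqrt n$ coefficients in arbitrary positions, where $n$ is the degree. Ha \cite{Ha} reached a positive proportion of the coefficients, and $(\frac14-\varepsilon)n$ of them when $q$ is large. For leading and trailing coefficients, the Riemann hypothesis for function fields allows about $\frac n2-\log_q n$ of them to be fixed \cite{Hsu}. In \eqref{HL-eq} we have to fix $\lceil n/2\rceil$ coefficients.

In this paper we decide the solvability of \eqref{HL-eq} for every even $q$ and every degree. We denote by $N_{\mathrm{odd}}$ the sum of the terms of odd degree of $N$.

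\begin{theorem}\label{thm-main}
Let $q$ be a power of $2$ and let $n\geq 1$. Let $N\in\F_q[t]$ be a polynomial which is not a square. Assume that $\deg N=n$ if $n$ is odd, and that $\deg N\leq n$ if $n$ is even. Then
\[
N=P+s^2
\]
for some $s\in\F_q[t]$ and some irreducible $P\in\F_q[t]$ of degree $n$, unless $q=2$ and $(n,N_{\mathrm{odd}})$ is one of
\begin{align}\label{exceptions}
(6,\,t^5+t^3+t),\quad (8,\,t),\quad (8,\,t^7),\quad (8,\,t^7+t^5+t^3+t).
\end{align}
In these four cases there is no such representation. If $n$ is even and $q\geq 8$, then the leading coefficient of $P$ can be any prescribed element of $\F_q^\times$.
\end{theorem}

If we fix $N$ and let $n$ grow, we obtain the analogue of Landau's conjecture in a precise form: for every non-square $N$, the polynomial $s^2+N$ takes an irreducible value of each even degree $n\geq\max(\deg N,10)$. For $N=t$ these values are primes with constant derivative. Infinite families of such primes, of special degrees, were constructed by Sauerberg, Shu, Thakur and Todd \cite{SSTT}.

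Another application concerns polynomial bases $1,\alpha,\dots,\alpha^{n-1}$ of $\F_{q^n}$ over $\F_q$. The trace is cheapest to compute when only one basis element has nonzero trace. Ahmadi and Menezes \cite{AM} asked whether such a basis exists for $q=2$ and every $n$, and their computations suggest that it can even be defined by a trinomial or a pentanomial. Shparlinski \cite{Shparlinski} used the Weil bound to produce bases with many elements of trace zero. We settle the existence question, without any claim on the number of terms.

\begin{corollary}\label{cor-trace}
For every even $q$ and every $n\geq1$, the field $\F_{q^n}$ has a polynomial basis over $\F_q$ in which exactly one element has nonzero trace.
\end{corollary}

Theorem \ref{thm-main} comes from exact identities. For example, let $g$ be monic of degree $m$. We prove (see Theorem \ref{thm-odd}) that
\begin{align}\label{intro-odd}
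\sum_{f}f^{q-1}=\prod_{\p\mid g}\left(1+\p^{2q-2}\right),
\end{align}
where $f$ runs over the monic prime powers of degree $2m+1$ with $f'=g^2$, and $\p$ over the monic primes dividing $g$. In even degree, a special case of \eqref{T-large} says that for $q\geq4$ and $m\geq3$,
\begin{align}\label{intro-even}
\sum_{P}P^{2q-1}=(t^q+t)^{2m},
\end{align}
where $P$ runs over the monic primes of degree $2m$ of the form $s^2+t$. The right sides are nonzero, so the sums are not empty.

Two known ideas enter the proofs. The first is that half the number of divisors of a non-square is odd exactly when it has the form $p^{4a+1}m^2$ with $p$ prime and $p\nmid m$. Criteria of this type govern the parity results of Gordon \cite{Gordon} and Wang \cite{Wang} on $q$-series. We use the form given by Tao, Croot and Helfgott \cite{TCH}, in which M\"obius inversion removes the square factor. The second is the vanishing of power sums over additive groups, which goes back to Carlitz (see \cite[Chapters 1 and 8]{Goss}). Closed forms for certain sums over \emph{all} primes of $\F_q[t]$ were conjectured by Thakur \cite{Thakur} and proved by Speyer \cite{Speyer}. What makes the sparse sets in \eqref{intro-odd} and \eqref{intro-even} accessible is that they are cosets of additive groups, and that $e^2\mid f$ forces $e\mid g$.

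In Section \ref{sec-pre} we fix notation and prove four short lemmas. Section \ref{sec-odd} treats odd degrees. In Section \ref{sec-even} we evaluate the divisor sums in even degree and finish the case $q\geq4$. The field $\F_2$, where the exceptions occur, is treated in Section \ref{sec-binary}. In Section \ref{sec-concluding} we deduce Corollary \ref{cor-trace}, give some numerical data and indicate what remains open.

\section{Preliminaries}\label{sec-pre}
Throughout, $q=2^r$ with $r\geq1$. Every element of $\F_q$ is a square. Hence the derivative of a polynomial is always a square, and a polynomial is a square if and only if its derivative vanishes. In particular, $N-P$ is a square if and only if $P'=N'$.

In even degree it is convenient to use binary forms. Let $V_d$ be the space of forms of degree $d$ in $\F_q[x,y]$. The map $F\mapsto F(t,1)$ identifies $V_d$ with the space of polynomials of degree at most $d$. We put
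\[
\ell(F)=F(1,0),\qquad F'=\frac{\partial F}{\partial x}.
\]
We call $F$ \emph{normalized} if $F(t,1)$ is monic. For such a form, $\ell(F)=0$ if $y\mid F$, and $\ell(F)=1$ otherwise. The \emph{primes} are the normalized irreducible forms, namely $y$ and the homogenizations of the monic irreducible polynomials. We identify
\[
\cM_d=\{F\in V_d:\ell(F)=1\}
\]
with the set of monic polynomials of degree $d$, so that the following definitions and lemmas also apply to monic polynomials.

Divisors are always taken to be normalized. We write $\tau(F)$ for the number of divisors of $F$, $\omega(F)$ for the number of its prime divisors, $\rad F$ for their product, and $\mu$ for the M\"obius function. For $a=\prod\p^{i_\p}$ we put $a^*=\prod\p^{\lceil i_\p/2\rceil}$. Then
\begin{align}\label{a-star}
a\mid s^2\iff a^*\mid s,
\end{align}
and $\deg a^*\leq\deg a$, with equality if and only if $a$ is squarefree.

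\begin{lemma}\label{lem-detect}
(Cf.\ \cite[Section 2]{TCH}.) If $F$ is not a square, then $\tau(F/e^2)$ is even whenever $e^2\mid F$, and
\[
\sum_{e^2\mid F}\mu^2(e)\frac{\tau(F/e^2)}{2}\equiv
\begin{cases}1\pmod 2&\text{if }\omega(F)=1,\\ 0\pmod 2&\text{otherwise.}\end{cases}
\]
\end{lemma}
\begin{proof}
Some prime occurs in $F/e^2$ to an odd power, so $\tau(F/e^2)$ is even. By checking prime powers and using multiplicativity, we have
\[
2^{\omega(F)}=\sum_{e^2\mid F}\mu(e)\tau(F/e^2).
\]
Since $\omega(F)\geq1$, we may divide by $2$ and reduce modulo $2$.
\end{proof}

\begin{lemma}\label{lem-power}
Let $n\geq 1$ and $0\neq g\in\F_q[t]$. Among the monic polynomials $f$ of degree $n$ with $f'=g^2$, at most one is a prime power without being a prime.
\end{lemma}
\begin{proof}
Let $f=\p^j$ with $j\geq2$. As $f'\neq0$, the exponent $j$ is odd and $g^2=\p^{j-1}\p'$. So $g$ is divisible by $\p^{(j-1)/2}$, which has degree $(j-1)n/(2j)\geq n/3$. Since $\deg g<n/2$, this can happen for at most one prime $\p$, and $\p$ determines $f$.
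\end{proof}

The next lemma is the usual vanishing principle for power sums, together with its boundary case.

\begin{lemma}\label{lem-sum}
Let $K$ be a field of characteristic $2$, let $z\in K$, and let $W\subset K$ be an additive group with $\F_2$-basis $w_1,\dots,w_D$.
\begin{enumerate}
\item If $\phi_1,\dots,\phi_h:K\to K$ are additive maps, then
\[
\sum_{v\in z+W}\phi_1(v)\cdots\phi_h(v)=
\begin{cases}0&\text{if }h<D,\\ \det\big(\phi_i(w_j)\big)&\text{if }h=D.\end{cases}
\]
\item We have
\[
\sum_{v\in z+W}v^k=
\begin{cases}0&\text{if }0\leq k<|W|-1,\\ \prod_{0\neq w\in W}w&\text{if }k=|W|-1.\end{cases}
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Write $v=z+\sum_j\epsilon_jw_j$ with $\epsilon_j\in\F_2$. The product in (1) is a polynomial of degree at most $h$ in the $\epsilon_j$. The sum of a monomial over $\F_2^D$ is $1$ if every variable occurs in it, and $0$ otherwise. So the sum vanishes for $h<D$. For $h=D$ it is the permanent of $(\phi_i(w_j))$, which equals the determinant in characteristic $2$.

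For (2), the binary expansion of $k$ expresses $v^k$ as a product of additive maps $v\mapsto v^{2^i}$. There are fewer than $D$ of them if $k<2^D-1$. If $k=2^D-1$ we obtain the Moore determinant $\det(w_j^{2^{i-1}})$, which is the product of the nonzero elements of $W$ \cite[Section 1.3]{Goss}.
\end{proof}

We define
\[
\cA_d=\begin{cases}\cM_d&\text{if }q\geq4,\\ V_d\setminus\{0\}&\text{if }q=2,\end{cases}
\qquad\qquad L=y^{q-1}\left(x^q+xy^{q-1}\right).
\]
Thus $L$ is the product of the nonzero elements of $\F_2x+\F_qy$, and $L(t,1)=t^q+t$. The set $\cM_d$ is a coset of a group of order $q^d$. When $q=2$, the set $\cA_d\cup\{0\}$ is a group of order $2^{d+1}$.

\begin{lemma}\label{lem-sqfree}
For $d\geq0$ we have
\begin{align}
\sum_{a\in\cM_d}\mu^2(a)a^{q-1}&=y^{(q-1)d},\label{sqfree-1}\\
\sum_{a\in\cA_d}\mu^2(a)a^{2q-1}&=L^d.\label{sqfree-2}
\end{align}
\end{lemma}
\begin{proof}
Each of the monoids $\bigcup_d\cM_d$ and $\bigcup_d\cA_d$ is freely generated by a set of primes. In characteristic $2$, the Euler product over either monoid gives
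\begin{align}\label{euler}
\sum_a\mu^2(a)a^ku^{\deg a}=\prod_\p\left(1-\p^ku^{\deg\p}\right)=\Big(\sum_aa^ku^{\deg a}\Big)^{-1}.
\end{align}
By Lemma \ref{lem-sum}(2), the sum of $a^{q-1}$ over $\cM_d$ is $y^{q-1}$ for $d=1$ and $0$ for $d\geq2$. So the right side of \eqref{euler} is $(1+y^{q-1}u)^{-1}$, which proves \eqref{sqfree-1}.

Likewise the sum of $a^{2q-1}$ over $\cA_d$ vanishes for $d\geq2$, because the relevant group has more than $2q$ elements. The sum of $a^{2q-1}$ over $\F_2x+\F_qy$ is $L$. This is also the sum over $\cA_1$: for $q=2$ only the element $0$ is omitted, and for $q\geq4$ the omitted terms add up to $y^{2q-1}\sum_{c\in\F_q}c=0$. So the right side of \eqref{euler} is $(1+Lu)^{-1}$, which proves \eqref{sqfree-2}.
\end{proof}

\section{Polynomials of odd degree}\label{sec-odd}
In this section we work in $\F_q[t]$. For $g$ monic of degree $m\geq0$, let
\[
\mathcal O(g)=\{tg^2+s^2:\deg s\leq m\}.
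\]
This is the set of polynomials of degree $2m+1$ with derivative $g^2$. Its members are monic and are not squares.

\begin{theorem}\label{thm-odd}
We have
\begin{align}\label{odd-formula}
\sum_{\substack{f\in\mathcal O(g)\\ \omega(f)=1}}f^k=
\begin{cases}0&\text{if }0\leq k<q-1,\\ \prod_{\p\mid g}\left(1+\p^{2q-2}\right)&\text{if }k=q-1.\end{cases}
\end{align}
Moreover, $\mathcal O(g)$ contains at least $q-1$ primes.
\end{theorem}
\begin{proof}
Let $0\leq k\leq q-1$. Of two complementary divisors of $f\in\mathcal O(g)$, exactly one has degree at most $m$. Hence
\begin{align}\label{odd-divisor}
U_k(g):=\sum_{f\in\mathcal O(g)}\frac{\tau(f)}{2}f^k=\sum_{\substack{a\text{ monic}\\ \deg a\leq m}}\ \sum_{\substack{f\in\mathcal O(g)\\ a\mid f}}f^k.
\end{align}
By \eqref{a-star}, the multiples of $a$ in $\mathcal O(g)$ form either the empty set or a coset of the group
\[
\{(a^*u)^2:\deg u\leq m-\deg a^*\}.
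\]
This group has at least $q$ elements, and it has exactly $q$ if and only if $a$ is squarefree of degree $m$. In that case the group is $\F_qa^2$, and a multiple of $a$ does exist in $\mathcal O(g)$, because squaring is a bijection of $\F_q[t]/(a)$.

Lemma \ref{lem-sum}(2) now shows that $U_k(g)=0$ for $k<q-1$. Together with \eqref{sqfree-1}, it also gives
\[
U_{q-1}(g)=\sum_{a\in\cM_m}\mu^2(a)a^{2q-2}=1.
\]
If $f=e^2f_0$, then $f'=e^2f_0'$. So the multiples of $e^2$ in $\mathcal O(g)$ form the set $e^2\mathcal O(g/e)$ when $e\mid g$, and there are none otherwise. By Lemma \ref{lem-detect}, the left side of \eqref{odd-formula} equals
\[
\sum_{e\mid g}\mu^2(e)e^{2k}U_k(g/e).
\]
This proves \eqref{odd-formula}.

Let $f_1,\dots,f_\nu$ be the prime powers in $\mathcal O(g)$. The case $k=q-1$ shows that $\nu\geq1$. If $\nu\leq q-1$, then $\sum_if_i^k=0$ for $0\leq k<\nu$, which contradicts the invertibility of the Vandermonde matrix $(f_i^k)$. Hence $\nu\geq q$, and the last assertion follows from Lemma \ref{lem-power}.
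\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} for odd $n$]
Let $n=2m+1$ and let $c$ be the leading coefficient of $N$. Then $N'=cg^2$ with $g$ monic of degree $m$. If $f\in\mathcal O(g)$ is prime, then $P=cf$ is irreducible of degree $n$ and $P'=N'$.
\end{proof}

\section{Polynomials of even degree}\label{sec-even}
Let $m\geq1$. The derivative of a form in $V_{2m}$ is $yG^2$ for a unique $G\in V_{m-1}$, and $G=0$ exactly when the form is a square. For $0\neq G\in V_{m-1}$ and $\Lambda\in\{\F_2,\F_q\}$, let
\begin{align*}
\cF_\Lambda(G)&=\{F\in V_{2m}:F'=yG^2,\ \ell(F)\in\Lambda\}\\
&=\{xyG^2+s^2:s\in V_m,\ \ell(s)\in\Lambda\}.
\end{align*}
For $k\in\{q-1,2q-1\}$ we define the forms
\[
S_{k,\Lambda}(G)=\sum_{F\in\cF_\Lambda(G)}\frac{\tau(F)}{2}F^k,\qquad
T_k(G)=\sum_{\substack{F\in\cF_{\F_2}(G)\\ \omega(F)=1}}F^k.
\]
When $\Lambda=\F_2$ we omit it from the notation.

A form $F\in\cF(G)$ with $\omega(F)=1$ has no linear factor, since otherwise it would be a square. In particular $\ell(F)=1$. So the forms in the sum $T_k(G)$ are exactly the monic prime powers in $\F_q[t]$ of degree $2m$ with derivative $G(t,1)^2$.

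The new feature in even degree is the contribution of the divisors of degree exactly $m$, which are counted with weight $\frac12$. We evaluate it by means of the product rule for derivatives.

\begin{theorem}\label{thm-S}
Let $k\in\{q-1,2q-1\}$ and $D_{k,m}=\sum_{a\in\cA_m}a'a^{2k+1}$. For $0\neq G\in V_{m-1}$ we have
\begin{align}\label{S-formula}
S_{q-1}(G)=\frac{D_{q-1,m}}{yG^2},\qquad S_{2q-1}(G)=L^{2m}+\frac{D_{2q-1,m}}{yG^2}.
\end{align}
If $q\geq4$, then $S_{k,\F_q}(G)=0$. Moreover,
\begin{align}\label{T-formula}
T_k(G)=\sum_{\substack{e\mid G\\ e\in\bigcup_d\cA_d}}\mu^2(e)e^{2k}S_k(G/e).
\end{align}
\end{theorem}
\begin{proof}
Fix $\Lambda$. For a normalized form $a$ of degree at most $m$, let $X_a$ be the set of multiples of $a$ in $\cF_\Lambda(G)$. By \eqref{a-star}, $X_a$ is either empty or a coset of
\[
W_a=\{(a^*u)^2:u\in V_{m-\deg a^*},\ \ell(a^*)\ell(u)\in\Lambda\}.
\]
The order of $W_a$ is $|\Lambda|q^{m-\deg a^*}$ if $y\nmid a$, and $q^{m+1-\deg a^*}$ if $y\mid a$. Therefore
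\begin{align}\label{W-size}
|W_a|\geq2q^{m-\deg a},
\end{align}
with equality if and only if $\Lambda=\F_2$, $a$ is squarefree and $a\in\cA_{\deg a}$.

In the case of equality, $X_a$ is not empty. Indeed, the additive map
\[
V_m\longrightarrow V_{2m}/aV_{2m-\deg a},\qquad s\longmapsto s^2,
\]
has kernel $aV_{m-\deg a}$, so it is onto by counting. Hence $a\mid xyG^2+s^2$ for some $s\in V_m$. If $q=2$, the condition $\ell(s)\in\F_2$ is automatic. If $q\geq4$, then $\ell(a)=1$, and we meet this condition by adding to $s$ a scalar multiple of $ax^{m-\deg a}$.

Pairing each divisor with its complement, we write $S_{k,\Lambda}(G)=\Sigma_1+\Sigma_2$, where
\[
\Sigma_1=\sum_{\deg a<m}\ \sum_{F\in X_a}F^k,\qquad
\Sigma_2=\sum_{F\in\cF_\Lambda(G)}\nu(F)F^k,
\]
and $\nu(F)$ is the number of unordered pairs of complementary divisors of $F$ of degree $m$. The two members of such a pair are distinct, since $F$ is not a square.

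If $\deg a<m$, then $|W_a|\geq2q$. By Lemma \ref{lem-sum}(2), the inner sum in $\Sigma_1$ vanishes unless $k=2q-1$, $\Lambda=\F_2$ and $a$ is a squarefree member of $\cA_{m-1}$. In that case $W_a=\{(au)^2:u\in\F_2x+\F_qy\}$, and the inner sum is $a^{2k}L^2$. Using \eqref{sqfree-2}, we obtain
\begin{align}\label{Sigma1}
\Sigma_1=\begin{cases}L^2\left(L^{m-1}\right)^2=L^{2m}&\text{if $k=2q-1$ and $\Lambda=\F_2$},\\ 0&\text{otherwise.}\end{cases}
\end{align}

Next, if $F=cab$ with $c\in\F_q^\times$, then
\[
F\left(\frac{a'}{a}+\frac{b'}{b}\right)=F'=yG^2.
\]
We multiply by $F^k$, and sum over the pairs $\{a,b\}$ counted by $\nu(F)$ and then over $F$. This gives
\begin{align}\label{Sigma2}
yG^2\Sigma_2=\sum_{\deg a=m}\frac{a'}{a}\sum_{F\in X_a}F^{k+1}.
\end{align}
Since $k+1$ is a power of $2$, the map $F\mapsto F^{k+1}$ is additive. By Lemma \ref{lem-sum}(1), the inner sum in \eqref{Sigma2} vanishes unless $|W_a|=2$, that is, unless equality holds in \eqref{W-size}. In that case $W_a=\{0,a^2\}$ and the inner sum is $a^{2k+2}$. Hence $\Sigma_2=0$ if $\Lambda\neq\F_2$, while for $\Lambda=\F_2$,
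\begin{align}\label{Sigma2-value}
yG^2\Sigma_2=\sum_{a\in\cA_m}\mu^2(a)a'a^{2k+1}.
\end{align}
The factor $\mu^2(a)$ can be dropped. To see this, write $a=e^2a_0$ with $a_0$ squarefree. Then $a'a^{2k+1}=e^{4k+4}a_0'a_0^{2k+1}$, and $\sum_{e\in\cA_d}e^{4k+4}=0$ for $d\geq1$ by Lemma \ref{lem-sum}(1). So the right side of \eqref{Sigma2-value} is $D_{k,m}$. With \eqref{Sigma1}, this proves \eqref{S-formula} and the vanishing of $S_{k,\F_q}(G)$ for $q\geq4$.

Finally, suppose that $F=e^2F_0\in\cF(G)$. Then $F_0$ is a non-square of even degree, so $F_0'=yG_0^2$ with $G=eG_0$. The condition $\ell(F)\in\F_2$ is equivalent to $\ell(F_0)\in\F_2$ if $y\nmid e$, and it is vacuous if $y\mid e$. Lemma \ref{lem-detect} therefore gives
\[
T_k(G)=\sum_{e\mid G,\ y\nmid e}\mu^2(e)e^{2k}S_{k,\F_2}(G/e)+\sum_{e\mid G,\ y\mid e}\mu^2(e)e^{2k}S_{k,\F_q}(G/e).
\]
For $q\geq4$ the second sum vanishes, and for $q=2$ we have $\F_q=\F_2$. In both cases we arrive at \eqref{T-formula}.
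\end{proof}

For the rest of this section we assume that $q\geq4$, we take $k=2q-1$, and we set $(x,y)=(t,1)$. Thus $L=t^q+t$. We put $\eta=1$ if $q=4$, and $\eta=0$ if $q\geq8$.

\begin{lemma}\label{lem-D-large}
We have $D_{k,1}=L^3+\eta$, $D_{k,2}=\eta L^4$, and $D_{k,m}=0$ for $m\geq3$.
\end{lemma}
\begin{proof}
The summand $a'a^{4q-1}$ is a product of $r+3$ additive functions of $a$, and $\cA_m$ is a coset of a group of order $2^{rm}$. For $m\geq3$ we have $rm>r+3$, so $D_{k,m}=0$ by Lemma \ref{lem-sum}(1).

Note that $\sum_{c\in\F_q}c^j=0$ for $j=0,1,2,4$, and that $\sum_{c\in\F_q}c^3=\eta$. Let $w$ be a nonconstant polynomial and $B=w^q+w$. For $c\in\F_q$ we have $(w+c)^q=B+(w+c)$. Also $\sum_c(w+c)^{-1}=B^{-1}$. Hence
\[
\sum_{c\in\F_q}(w+c)^{4q-1}=\sum_{c\in\F_q}\left(\frac{B^4}{w+c}+(w+c)^3\right)=B^3+\eta.
\]
Taking $w=t$ gives $D_{k,1}$. Taking $w=t^2+bt$, for which $B=L(L+b)$, we get
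\[
D_{k,2}=\sum_{b\in\F_q}b\left(L^3(L+b)^3+\eta\right)=\eta L^4.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm-even-large}
Let $q\geq4$, and let $0\neq g\in\F_q[t]$ have degree at most $m-1$. If $q=4$, assume that $g$ is not monic. Then there is a monic irreducible polynomial of degree $2m$ with derivative $g^2$.
\end{theorem}
\begin{proof}
Let $T$ be the sum of $f^k$ over the monic prime powers $f$ of degree $2m$ with $f'=g^2$. By Theorem \ref{thm-S},
\begin{align}\label{T-large}
T=\sum_{e\mid g}\mu^2(e)e^{2k}\left(L^{2j}+\frac{D_{k,j}}{(g/e)^2}\right),\qquad j=m-\deg e.
\end{align}
We compute the degree of the expression in parentheses from Lemma \ref{lem-D-large}. If $j=1$, then $g/e$ is a constant and the degree is $3q$. If $j\geq2$, the degree is $2qj$. This is clear except when $j=2$ and $q=4$. In that case the expression is $L^4(g+e)^2/g^2$, and $\deg(g+e)=\deg g$ because $e$ is monic and $g$ is not.

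So for squarefree $e$, the corresponding term of \eqref{T-large} has degree $2km-\delta_j$, where
\[
\delta_1=q-2,\qquad\delta_j=(2q-2)j\quad(j\geq2).
\]
These numbers are positive and strictly increasing. Hence the term with $e=\rad g$ has larger degree than every other term. It follows that $T\neq0$ and $\deg T<2km$.

Each $f^k$ has degree $2km$, so the sum defining $T$ has at least two terms. By Lemma \ref{lem-power}, one of them comes from a prime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} for even $n$ and $q\geq4$]
Let $n=2m$. We have $N'=g_0^2$ with $g_0\neq0$ and $\deg g_0\leq m-1$. Choose any $c\in\F_q^\times$, different from the leading coefficient of $g_0$ if $q=4$. By Theorem \ref{thm-even-large} there is a monic prime $f$ of degree $n$ with $f'=(g_0/c)^2$. Then $P=c^2f$ satisfies $P'=N'$. Its leading coefficient $c^2$ is arbitrary when $q\geq8$.
\end{proof}

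\section{Polynomials of even degree over \texorpdfstring{$\F_2$}{F2}}\label{sec-binary}
Now let $q=2$, so that $L=xy(x+y)$. The letter $\lambda$ always denotes one of the three linear forms $x$, $y$, $x+y$. The primes of degrees $2$ and $3$ are
\[
Q=x^2+xy+y^2,\qquad C_1=x^3+xy^2+y^3,\qquad C_2=x^3+x^2y+y^3.
\]

\begin{lemma}\label{lem-S-binary}
For a nonzero form $H$ we have
\begin{align}
S_1(H)&=\begin{cases}Q&\text{if }\deg H=0,\\ L^2/H^2&\text{if }\deg H=1,\\ 0&\text{if }\deg H\geq2,\end{cases}\label{S1}\\
S_3(H)&=\begin{cases}L^6\left(1+Q^2/H^2\right)&\text{if }\deg H=2,\\ L^{2\deg H+2}&\text{if }\deg H\geq3.\end{cases}\label{S3}
\end{align}
\end{lemma}
\begin{proof}
We apply \eqref{S-formula} with $m=\deg H+1$. The summands $a'a^3$ and $a'a^7$ are products of three and four additive functions of $a$, and $V_m$ has dimension $m+1$. By Lemma \ref{lem-sum}(1), $D_{1,m}=0$ for $m\geq3$ and $D_{3,m}=0$ for $m\geq4$. Directly from the definition, $D_{1,1}=x^3+(x+y)^3=yQ$.

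To find $D_{1,2}$ and $D_{3,3}$, set $(x,y)=(t,1)$. The additive functions are then $a'(t)$, $a(t)$, $a(t^2)$ and, in the second case, $a(t^4)$. On the basis of monomials, the determinants in Lemma \ref{lem-sum}(1) are confluent Vandermonde determinants with nodes $t,t,t^2$ and $t,t,t^2,t^4$. They equal
\[
(t^2+t)^2\qquad\text{and}\qquad(t^2+t)^2(t^4+t)^2(t^4+t^2).
\]
We have $t^4+t=(t^2+t)(t^2+t+1)$, and the forms $D_{1,2}$ and $D_{3,3}$ have degrees $7$ and $23$. Therefore $D_{1,2}=yL^2$ and $D_{3,3}=yL^6Q^2$, and the lemma follows.
\end{proof}

For a squarefree form $R$ we put
\[
\sigma(R)=\prod_{\p\mid R}\left(\p^3+L^{\deg\p}\right).
\]
No factor is zero, since $L$ has three distinct prime divisors. Expanding the product, we have
\begin{align}\label{sigma-sum}
\sum_{e\mid R}e^6L^{2(m-\deg e)}=L^{2(m-\deg R)}\sigma(R)^2\qquad(m\geq\deg R).
\end{align}

\begin{lemma}\label{lem-sigma}
We have $\sigma(\lambda)=\lambda Q$ and
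\begin{align}\label{sigma-values}
\sigma(Q)=C_1C_2,\qquad\sigma(C_1)=C_2Q^3,\qquad\sigma(C_2)=C_1Q^3.
\end{align}
If $\p$ is a prime of degree at least $2$, then $\sigma(\p)$ is coprime to $L$. If $\p$ is a prime other than $Q$, then $Q\mid\sigma(\p)$.
\end{lemma}
\begin{proof}
The values of $\sigma(\lambda)$ and $\sigma(Q)$ are found by multiplying out. Since $C_1+C_2=L$, we then have
\[
\sigma(C_1)=(C_1+L)(C_1^2+C_1L+L^2)=C_2(C_1C_2+L^2)=C_2Q^3,
\]
and in the same way $\sigma(C_2)=C_1Q^3$. The next assertion follows from $\sigma(\p)\equiv\p^3\pmod L$. Finally, let $\rho\in\F_4$ be a root of $Q(t,1)$. Then $L(\rho,1)=1$. If $\p\neq Q$, then $\p(\rho,1)\in\F_4^\times$, so its cube is $1$. Hence $\sigma(\p)$ vanishes at $(\rho,1)$.
\end{proof}

\begin{theorem}\label{thm-binary}
Let $G\in\F_2[x,y]$ be a nonzero form. Then $\cF(G)$ contains a prime if and only if $G\notin\{Q,\,x^3,\,y^3,\,(x+y)^3\}$.
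\end{theorem}
\begin{proof}
Suppose first that $G$ is none of the four listed forms. Put $m=\deg G+1$, $R=\rad G$ and $H=G/R$. Every prime divisor of $H$ divides $R$. By \eqref{T-formula},
\begin{align}\label{T-binary}
T_k(G)=\sum_{e\mid R}e^{2k}S_k(G/e)\qquad(k=1,3).
\end{align}
Recall that the prime powers in $\cF(G)$ are coprime to $L$. So if $T_k(G)$ is a nonzero multiple of $L$, then there are at least two of them, and one is a prime by Lemma \ref{lem-power}. We verify this condition in the first three of the following cases.

\smallskip
\textbf{Case 1:} $\deg H\geq3$. By \eqref{S3}, \eqref{sigma-sum} and \eqref{T-binary},
\[
T_3(G)=L^{2\deg H+2}\sigma(R)^2,
\]
which is a nonzero multiple of $L$.

\smallskip
\textbf{Case 2:} $\deg H=2$. The first line of \eqref{S3} is needed only for the term $e=R$, and we get
\[
T_3(G)=L^6\left(\sigma(R)+\frac{R^3Q}{H}\right)^2.
\]
This is a multiple of $L$, because $H\mid R^2$. Suppose that it is zero. Then
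\begin{align}\label{case2}
H\sigma(R)=R^3Q.
\end{align}
If $Q\mid R$, then \eqref{sigma-values} and \eqref{case2} show that $C_1C_2\mid R$. Using \eqref{sigma-values} again, we see that $Q^6$ divides the left side of \eqref{case2}, while $Q$ occurs only to the fourth power on the right. Hence $Q\nmid R$.

Now $Q$ occurs exactly once on the right side of \eqref{case2}, and at least $\omega(R)$ times on the left by Lemma \ref{lem-sigma}. So $R$ is a prime other than $Q$. As $H$ is a power of $R$ and has degree $2$, we conclude that $R=\lambda$ and $G=\lambda^3$. This was excluded, so $T_3(G)\neq0$.

\smallskip
\textbf{Case 3:} $\deg H=1$. By \eqref{S1}, only $e=R$ contributes to $T_1(G)$. Thus $T_1(G)=L^2(R/H)^2$, which is a nonzero multiple of $L$.

\smallskip
\textbf{Case 4:} $H=1$, so that $G$ is squarefree. By \eqref{S1} and \eqref{T-binary},
\begin{align}\label{case4}
T_1(G)=G^2Q+\sum_{\lambda\mid G}\left(\frac{G}{\lambda}\right)^2\left(\frac{L}{\lambda}\right)^2.
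\end{align}
The derivative of the right side is $yG^2\neq0$, so $\cF(G)$ contains a prime power. Suppose that it contains no prime. By Lemma \ref{lem-power} it then contains exactly one prime power $\p^j$. Here $j\geq3$ is odd and $\p^{(j-1)/2}\mid G$. Since $G$ is squarefree, we have $j=3$ and $G=\p G_0$ with $\p\nmid G_0$. Thus
\[
T_1(G)=\p^3,\qquad T_3(G)=\p^9.
\]
The degree $d$ of $\p$ is even, because $3d=2m$. If $d=2$, then $\p=Q$ and $\deg G=2$, so $G=Q$, which was excluded. Hence $d\geq4$.

A prime divisor of $G_0$ of degree at least $2$ would divide every term of \eqref{case4}, and so it would divide $\p^3$. Therefore $G_0$ is a product of linear forms, and $\sigma(G_0)=G_0Q^{\deg G_0}$ by Lemma \ref{lem-sigma}. We now reduce \eqref{T-binary} modulo $\p$ with $k=3$. Only the terms with $e\mid G_0$ remain, and for them $\deg(G/e)\geq d\geq4$. By \eqref{S3} and \eqref{sigma-sum},
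\[
\p^9=T_3(G)\equiv L^{2d+2}G_0^2\,Q^{2\deg G_0}\pmod{\p}.
\]
All prime factors of the right side have degree at most $2$, which is a contradiction. Hence $\cF(G)$ contains a prime.

\smallskip
It remains to show that the four listed forms are true exceptions. A prime of degree at least $2$ in $\F_2[t]$ takes the value $1$ at both $t=0$ and $t=1$. For $G=Q$ this leaves two candidates,
\begin{align*}
t^6+t^5+t^3+t+1&=(t^2+t+1)^3,\\
t^6+t^5+t^4+t^3+t^2+t+1&=(t^3+t+1)(t^3+t^2+1).
\end{align*}
For $G=y^3$ it leaves four candidates,
\[
t^8+t+1,\quad t^8+t^4+t^2+t+1,\quad t^8+t^6+t^2+t+1,\quad t^8+t^6+t^4+t+1.
\]
They are divisible by $t^2+t+1$, $t^4+t^3+1$, $t^3+t+1$ and $t^3+t^2+1$, respectively. Finally, a substitution $\gamma\in\mathrm{GL}_2(\F_2)$ changes $xy$ by a square, so it maps $\cF(G)$ onto $\cF(G\circ\gamma)$. These substitutions preserve irreducibility and permute the linear forms transitively. Hence $\cF(x^3)$ and $\cF((x+y)^3)$ contain no primes either.
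\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} for even $n$ and $q=2$]
Let $n=2m$, and define $G\in V_{m-1}$ by $N'=G(t,1)^2$. Then $G\neq0$ and $N_{\mathrm{odd}}=tG(t,1)^2$. The primes in $\cF(G)$ correspond to the irreducible polynomials $P$ of degree $n$ with $P'=N'$. The forms $G=Q$, $y^3$, $x^3$ and $(x+y)^3$ give the four pairs in \eqref{exceptions}, in that order. So the assertion follows from Theorem \ref{thm-binary}.
\end{proof}

\section{Concluding Remarks}\label{sec-concluding}
We first give the application to polynomial bases.

\begin{proof}[Proof of Corollary \ref{cor-trace}]
The case $n=1$ is trivial. If $P$ is irreducible of degree $n$ with root $\alpha$, then
\begin{align}\label{trace-series}
\frac{P'}{P}=\sum_{i=0}^\infty\Tr(\alpha^i)\,t^{-i-1}.
\end{align}
Let $n$ be even and $(q,n)\neq(2,8)$. Theorem \ref{thm-main} with $N=t$ gives an irreducible $P$ of degree $n$ with $P'=1$. The series \eqref{trace-series} then begins with a nonzero multiple of $t^{-n}$. So $\alpha^{n-1}$ is the only basis element of nonzero trace.

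For $(q,n)=(2,8)$, Theorem \ref{thm-main} with $N=t^3$ shows that irreducible polynomials with derivative $t^2$ exist. One of them is the familiar primitive polynomial $P=t^8+t^4+t^3+t^2+1$. Here $P'/P=t^{-6}+t^{-10}+\cdots$, so $\alpha^5$ is the only basis element of nonzero trace.

Let $n\geq3$ be odd. Theorem \ref{thm-main} with $N=t^n$ gives an irreducible polynomial $t^n+s^2$ of degree $n$. Its reciprocal is irreducible of degree $n$ and has the shape $P=1+tu^2$. Then $tP'=P+1$, so
\[
\frac{P'}{P}=\frac1t+\frac1{tP}.
\]
By \eqref{trace-series}, $\Tr(1)=1$ and $\Tr(\alpha^i)=0$ for $1\leq i\leq n-1$.
\end{proof}

The polynomials $1+tu^2$ in the last step have the further property that $\sqrt\alpha=\alpha u(\alpha)$. Avanzi \cite{Avanzi} proposed such polynomials for extracting square roots in binary fields. The proof shows that they exist in every odd degree.

The last assertion of Theorem \ref{thm-main} fails for $q=4$, since no polynomial $t^4+at^2+t+b$ is irreducible over $\F_4$. Indeed, the sums of two distinct roots of this quartic are the roots of $z^3+az+1$. If the Frobenius map permuted the four roots cyclically, it would fix exactly one root of the cubic. But $z^3=1$ on $\F_4^\times$, so the cubic has three roots in $\F_4$ if $a=0$, and none otherwise. We have not determined all the cases in which the leading coefficient cannot be prescribed over $\F_4$.

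Table \ref{tab-octic} illustrates Theorem \ref{thm-binary} by distributing the $30$ irreducible polynomials $\sum_i c_it^i$ of degree $8$ over $\F_2$ according to their coefficients of odd index. The three empty classes are those listed in \eqref{exceptions}.

\begin{table}[h]
\centering
\renewcommand\arraystretch{1.3}
\begin{tabular}{ccccccccc}
\toprule
$c_7c_5c_3c_1$ & & 0001 & 0010 & 0011 & 0100 & 0101 & 0110 & 0111\\
number of primes & & 0 & 2 & 2 & 2 & 2 & 3 & 3\\
\midrule
$c_7c_5c_3c_1$ & 1000 & 1001 & 1010 & 1011 & 1100 & 1101 & 1110 & 1111\\
number of primes & 0 & 3 & 2 & 3 & 2 & 3 & 3 & 0\\
\bottomrule
\end{tabular}
\medskip
\caption{Irreducible polynomials of degree $8$ over $\F_2$}\label{tab-octic}
\end{table}

Our identities take values in characteristic two. They prove that representations exist, but they give no asymptotic formula for their number. The method also does not extend as it stands to odd $q$ or to the integers. In those settings the square divisors of $N-s^2$ are no longer confined to the divisors of one fixed element, and we know no closed form for the sums that arise from Lemma \ref{lem-detect}.

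\begin{thebibliography}{99}

\bibitem{AM} O. Ahmadi and A. Menezes, On the number of trace-one elements in polynomial bases for $\F_{2^n}$, Des. Codes Cryptogr. 37 (2005), 493--507.

\bibitem{Avanzi} R.M. Avanzi, Another look at square roots (and other less common operations) in fields of even characteristic, in Selected Areas in Cryptography 2007, Lecture Notes in Comput. Sci. 4876, Springer, 2007, pp. 138--154.

\bibitem{CCG} B. Conrad, K. Conrad and R. Gross, Prime specialization in genus 0, Trans. Amer. Math. Soc. 360 (2008), 2867--2908.

\bibitem{DH} H. Davenport and H. Heilbronn, Note on a result in the additive theory of numbers, Proc. London Math. Soc. (2) 43 (1937), 142--151.

\bibitem{Entin} A. Entin, On the Bateman--Horn conjecture for polynomials over large finite fields, Compos. Math. 152 (2016), 2525--2544.

\bibitem{Gordon} B. Gordon, On the parity of the Rogers--Ramanujan coefficients, in Partitions, $q$-Series and Modular Forms, Dev. Math. 23, Springer, New York, 2011, pp. 83--93.

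\bibitem{Goss} D. Goss, Basic Structures of Function Field Arithmetic, Springer, Berlin, 1996.

\bibitem{Ha} J. Ha, Irreducible polynomials with several prescribed coefficients, Finite Fields Appl. 40 (2016), 10--25.

\bibitem{HamM} K.H. Ham and G.L. Mullen, Distribution of irreducible polynomials of small degrees over finite fields, Math. Comp. 67 (1998), 337--341.

\bibitem{HM} T. Hansen and G.L. Mullen, Primitive polynomials over finite fields, Math. Comp. 59 (1992), 639--643.

\bibitem{HL} G.H. Hardy and J.E. Littlewood, Some problems of `Partitio numerorum'; III: On the expression of a number as a sum of primes, Acta Math. 44 (1923), 1--70.

\bibitem{Hsu} C.-N. Hsu, The distribution of irreducible polynomials in $\F_q[t]$, J. Number Theory 61 (1996), 85--96.

\bibitem{Pollack} P. Pollack, Irreducible polynomials with several prescribed coefficients, Finite Fields Appl. 22 (2013), 70--78.

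\bibitem{SSTT} J. Sauerberg, L. Shu, D.S. Thakur and G. Todd, Infinitude of Wilson primes for $\F_q[t]$, Acta Arith. 157 (2013), 91--100.

\bibitem{SS} W. Sawin and M. Shusterman, M\"obius cancellation on polynomial sequences and the quadratic Bateman--Horn conjecture over function fields, Invent. Math. 229 (2022), 751--927.

\bibitem{Shparlinski} I.E. Shparlinski, On the number of zero trace elements in polynomial bases for $\F_{2^n}$, Rev. Mat. Complut. 18 (2005), 177--180.

\bibitem{Speyer} D.E. Speyer, Some sums over irreducible polynomials, Algebra Number Theory 11 (2017), 1231--1241.

\bibitem{Swan} R.G. Swan, Factorization of polynomials over finite fields, Pacific J. Math. 12 (1962), 1099--1106.

\bibitem{TCH} T. Tao, E. Croot III and H. Helfgott, Deterministic methods to find primes, Math. Comp. 81 (2012), 1233--1246; also D.H.J. Polymath, arXiv:1009.3956.

\bibitem{Thakur} D.S. Thakur, Surprising symmetries in distribution of prime polynomials, preprint, 2015.

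\bibitem{Wan} D. Wan, Generators and irreducible polynomials over finite fields, Math. Comp. 66 (1997), 1195--1212.

\bibitem{Wang} L. Wang, Parity of coefficients of mock theta functions, J. Number Theory 229 (2021), 53--99.

\end{thebibliography}
\end{document}
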